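# On τ-functions of Zakharov–Shabat hierarchies for matrix and simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickey expressed the Baker function of the general matrix Zakharov–Shabat (ZS) hierarchy by ratios whose common denominator is a function $\tau$ and whose numerators are translates of further functions. We treat the hierarchy for $GL_n$ and for every simple group, with any number of poles of any ramification type. A formula of Dickey's shape holds exactly for minuscule coweights. For all other coweights we prove a formula with finitely many terms, and two terms suffice to recover the Baker function for every simple group, $E_8$ included. In Dickey's own setting we prove that the denominator alone determines an irreducible Baker function up to finitely many choices, and uniquely when $n\le 3$. This finiteness fails for all simple groups outside the types $A$ and $C$.

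## 1. Introduction.

Sato's formula writes the Baker function of the KP hierarchy as a translate of one function $\tau$, divided by $\tau$ [1]. Dickey [2] carried this over to the general ZS hierarchy [3], which unites matrix zero-curvature equations with poles at points $a_1,\dots,a_m$ of the spectral line. In his theorem each column of the Baker function at $a_k$ is a translate of a vector function of the times, divided by a common $\tau$. Two questions arise. What replaces this formula when $GL_n$ is replaced by another group? Are the $mn^2$ numerators needed, or does $\tau$ determine them?

The denominator is understood in great generality. Its logarithmic derivatives were defined by Jimbo, Miwa and Ueno [4] for isomonodromic systems and by Cherednik [5] for general Lie algebras. It has Fredholm determinant representations [6], [7], and its higher derivatives are expressed by resolvents [8].

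Formulas with translated numerators are known mainly where free fermions are available [1], [9], [10]. For simply laced algebras and one pole, Hollowood and Miramontes [11] expressed the action of the dressing operator on an infinite-dimensional highest weight module through the τ-functions of Kac and Wakimoto [12]. For an arbitrary Drinfeld–Sokolov hierarchy, the generalized Sato formula of Cafasso and Wu [6] expresses $d\ln\tau$ through the Baker function. We go in the opposite direction, and work with finite-dimensional columns of the Baker function.

Sections 2–4 set up the hierarchy and its τ-function. This material is essentially known and is proved in the form needed later. The remaining sections contain four theorems.

- Theorem 1 (sect. 5) determines when Dickey's formula holds. It requires a minuscule coweight, so it holds in no nontrivial irreducible representation of $E_8$, $F_4$ or $G_2$.
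- Theorem 2 (sect. 6), the main result, gives a formula for every coweight and every system of poles. It covers the Drinfeld–Sokolov hierarchies of all untwisted types.
- Theorem 3 (sect. 7) shows that in the hierarchy of [2] an irreducible solution is determined by $\tau$ up to at most $2^{(n-2)(n-3)/2}$ choices, whatever $m$ is.
- Theorem 4 (sect. 8) proves uniqueness for generic solutions and every group, and constructs exceptions.

To our knowledge these results are new, apart from the fermionic cases of Theorem 1(i). We do not decide whether the finiteness in Theorem 3 extends to symplectic groups.

## 2. The general ZS hierarchy.

Let $G$ be $GL_n(\mathbb C)$ or a simply connected simple complex group, with Lie algebra $\mathfrak g$ and Cartan subalgebra $\mathfrak h$. The form $(\,,)$ is the trace form for $GL_n$. For a simple group it is the invariant form for which long roots have squared length 2.

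A *coweight* is an element $\lambda\in\mathfrak h$ on which all roots take integer values. For $GL_n$ we require it to be an integer diagonal matrix. It is *minuscule* if $\alpha(\lambda)\in\{0,\pm1\}$ for all roots $\alpha$.

Fix distinct points $a_1,\dots,a_m\in\mathbb C$ and an integer $N\ge1$. Put $\varepsilon=e^{2\pi i/N}$, and near $a_k$ write $z-a_k=\zeta^N$. For each $k$ choose a one-parameter subgroup $\zeta\mapsto\zeta^{\rho_k}$ of $G$ such that $s_k=\operatorname{Ad}\varepsilon^{\rho_k}$ preserves $\mathfrak h$. Let $\mathfrak h_{kl}\subset\mathfrak h$ be the eigenspace of $s_k$ with eigenvalue $\varepsilon^l$. For $h\in\mathfrak h_{kl}$,
$$\Lambda_{kl}(h)=\zeta^{-l}\operatorname{Ad}(\zeta^{\rho_k})h$$
is a Laurent polynomial in $z-a_k$. We assume that it has no pole when $l\le0$. The case $N=1$, $\rho_k=0$ is called *unramified*.

**Remark 1.** Every element of the Weyl group can serve as $s_k|_{\mathfrak h}$ (cf. [13], [14]). Indeed, take a lift of finite order, and a maximal torus that contains this lift and whose Lie algebra contains its fixed vectors in $\mathfrak h$. Write the lift as $\exp(2\pi i\rho/N)$ in this torus. After adding an element of the coroot lattice to $\rho/N$, the eigenvalues of $\operatorname{ad}\rho$ lie in $[-N,N]$. For $l<0$ the exponents of $\zeta$ in $\Lambda_{kl}(h)$ are then multiples of $N$ greater than $-N$. For $l=0$, $h$ commutes with $\rho$.

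The Lie algebra $J=\bigoplus_k\mathfrak g((z-a_k))$ is the direct sum of two subalgebras: $J_+=\bigoplus_k\mathfrak g[[z-a_k]]$, and the algebra $J_-$ of rational functions with poles at the $a_k$ that vanish at infinity. Subscripts $\pm$ denote the projections. We regard $\Lambda_{kl}(h)$ as an element of the $k$th summand of $J$.

The times are $t_{kl}\in\mathfrak h_{kl}$, $l\ge1$. The derivative with respect to $t_{kl}$ in the direction $h$ is $\partial_{kl}(h)$. Functions of $t$ are elements of the ring $\mathcal O$ of formal power series in the times.

**Definition.** *The ZS hierarchy is the system*
$$\partial_{kl}(h)W=-\big(\operatorname{Ad}_W\Lambda_{kl}(h)\big)_+W \tag{1}$$
*for $W=(W_1,\dots,W_m)$, $W_k\in G(\mathcal O[[z-a_k]])$. The Baker function is the collection*
$$w_k=\hat w_ke^{\xi_k},\qquad \hat w_k=W_k\zeta^{\rho_k},\qquad \xi_k=\sum_{l\ge1}t_{kl}\zeta^{-l}.$$

**Remark 2.** The unramified case for $GL_n$ is the hierarchy of [2, sect. 7]. We omit the times with $l=0$, on which $w_k$ does not depend. If $m=1$, $\rho_1$ is twice the principal grading element, $N$ is twice the Coxeter number and $\mathfrak h$ is the centralizer of a cyclic element, then $W_1(a_1)^{-1}W_1$ is the Drinfeld–Sokolov dressing series with spectral parameter $(z-a_1)^{-1}$.

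**Proposition.** *The system (1) has a unique solution for any $W|_{t=0}$. For each solution there is a unique $G$-valued series $\Psi(t,z)=1+O(z^{-1})$ with $\Psi(0,z)=1$ and*
$$\partial_{kl}(h)\Psi=\big(\operatorname{Ad}_W\Lambda_{kl}(h)\big)_-\Psi ,$$
*where the coefficient is expanded at infinity.*

*Proof.* Take two flows $\partial,\partial'$ with $P=\operatorname{Ad}_W\Lambda$ and $Q=\operatorname{Ad}_W\Lambda'$. Since $[P,Q]=0$,
$$\partial Q-\partial'P=[P_-,Q]+[P,Q_-]=[P_-,Q_-]-[P_+,Q_+].$$
The $+$ part says that the flows commute. The $-$ part is the compatibility condition for $\Psi$. $\Box$

Two Baker functions are *similar* if $\tilde W_k=gW_kC_k$, where $g\in G$ and $C_k\in G(\mathbb C[[z-a_k]])$ do not depend on $t$, and $C_k$ commutes with all $\Lambda_{kl}(h)$. This is the equivalence of [2] together with a constant gauge transformation.

## 3. Generating identity.

A spectral variable $x$ is said to be *at $a_k$* if $x-a_k=\chi^N$ with $\chi$ formal. Thus $\partial_x\chi^p=p\chi^{p-N}/N$. A prime on a function denotes the derivative in its spectral variable. For $x$ at $a_k$ and $h\in\mathfrak h$, let $h_l$ be the component of $h$ in $\mathfrak h_{kl}$, and put
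$$\nabla_h(x)=\sum_{l\ge1}\chi^{l-N}\partial_{kl}(h_l),\qquad R_h(x)=\operatorname{Ad}\hat w_k(x)\,h,\qquad A(x)=\hat w_k(x)^{-1}\hat w_k'(x),$$
$$f_h(x,z)=\sum_{l\ge1}\chi^{l-N}\zeta^{-l}h_l=\frac1{z-x}\sum_{r=1}^N(\zeta/\chi)^{N-r}h_r .$$
The following generating form of the flows (cf. [15]) takes the place of the bilinear identity used in [2].

**Proposition.** *The system (1) is equivalent to*
$$\nabla_h(x)\hat w_j(z)=\frac{R_h(x)}{z-x}\,\hat w_j(z)-\delta_{jk}\,\hat w_k(z)f_h(x,z)\tag{2}$$
*for all $h$, $x$ at $a_k$ and $z$ at $a_j$. Moreover,*
$$\nabla_h(x)\Psi(z)=\frac{R_h(x)}{z-x}\,\Psi(z).\tag{3}$$

*Proof.* Let $h\in\mathfrak h_{kr}$, $1\le r\le N$. By the assumption of sect. 2, $Y(z)=\zeta^{N-r}R_h(z)$ is a power series in $z-a_k$. For $l=r+pN$, Eq. (1) reads
$$\partial_{kl}(h)\hat w_j=\big(Y(z)(z-a_k)^{-p-1}\big)_-\hat w_j-\delta_{jk}\hat w_k\,h\zeta^{-l}.$$
Multiply by $\chi^{l-N}$, sum over $p\ge0$ and use
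$$\sum_{p\ge0}(x-a_k)^p\big(Y(z)(z-a_k)^{-p-1}\big)_-=\frac{Y(x)}{z-x}.$$
This gives (2), and comparing coefficients gives the converse. The same sum gives (3). $\Box$

After multiplication by $z-x$, Eq. (2) is an identity over $\mathcal O[[\chi,\zeta]][(\chi\zeta)^{-1}]$. For $j=k$ we may therefore put $z=x+u$, that is, $\zeta=\chi(1+u\chi^{-N})^{1/N}$, and expand in $u$. Then
$$f_h(x,x+u)=\frac hu+\frac{\dot h}{N\chi^N}+O(u),\qquad \dot h=\sum_{r=1}^N(N-r)h_r.\tag{4}$$
The term of order $u^0$ in (2) yields
$$D_h\hat w_k(x)=\hat w_k(x)\Big(A+[h,A]-\frac{\dot h}{N\chi^N}\Big),\qquad D_h:=\partial_x+\nabla_h(x).\tag{5}$$

## 4. τ-function.

**Proposition** (cf. [4], [5], [8]). *There is a unique $\tau\in\mathcal O$ with $\tau(0)=1$ such that, for all $k$ and $x$ at $a_k$,*
$$\nabla_h(x)\ln\tau=-(h,A(x))+\frac{(h,\rho_k)}{N\chi^N}.\tag{6}$$
*For $y$ at $a_j$ and $z$ at any pole,*
$$\nabla_h(x)\nabla_{h'}(y)\ln\tau=\frac{(R_h(x),R_{h'}(y))}{(x-y)^2}+\delta_{jk}\,\partial_y(h',f_h(x,y)),\tag{7}$$
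$$\nabla_{h''}(z)\nabla_h(x)\nabla_{h'}(y)\ln\tau=\frac{([R_{h''}(z),R_h(x)],R_{h'}(y))}{(z-x)(x-y)(y-z)}.\tag{8}$$

*Proof.* The right-hand side of (6) equals $-(R_h,W_k'W_k^{-1})$. For $h\in\mathfrak h_{kr}$, $1\le r\le N$, it lies in $\chi^{r-N}\mathcal O[[\chi^N]]$. Hence (6) prescribes a one-form $d\ln\tau$, and we must show that this form is closed.

Put $Q=\hat w_j(y)^{-1}\nabla_h(x)\hat w_j(y)$. Then $\nabla_h(x)A(y)=\partial_yQ+[A(y),Q]$. Substitute (2) and pair with $-h'$. The commutator with $f_h\in\mathfrak h$ drops out, and we obtain the right-hand side of (7). Its first term is symmetric in $(h,x)$ and $(h',y)$. So is the second, because for $y-a_k=\eta^N$
$$\partial_y(h',f_h(x,y))=-\sum_{p\bmod N}(h',s_k^ph)\,\partial_x\partial_y\ln(\eta-\varepsilon^{-p}\chi).$$
This proves closedness and (7). Eq. (8) follows from $\nabla_{h''}(z)R_h(x)=[R_{h''}(z),R_h(x)]/(x-z)$, which is a consequence of (2). $\Box$

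For $\lambda\in\mathfrak h$ and $x$ at $a_k$, define the translation $\Gamma_\lambda(x)$ by
$$t_{kl}\mapsto t_{kl}-\frac Nl\chi^l\lambda_l ,$$
the times of the other poles being fixed. Put $\Delta_k=(\lambda,\rho_k-\dot\lambda)$. In the unramified case $\Delta_k=0$.

**Lemma.** *$D_\lambda$ annihilates $\Gamma_\lambda(x)\theta(t)$ for every $\theta\in\mathcal O$. If a nonzero vector $F$ over $\mathcal O((\chi))$ satisfies $D_\lambda F=\Delta F/(N\chi^N)$ with $\Delta\in\mathbb C$, then $\Delta\in\mathbb Z$ and $F=\chi^\Delta\Gamma_\lambda(x)\theta(t)$ for a vector $\theta$ over $\mathcal O$.*

*Proof.* We have $\partial_x\circ\Gamma_\lambda(x)^{-1}=\Gamma_\lambda(x)^{-1}\circ D_\lambda$. This gives the first claim. It also turns the equation for $F$ into $(\chi\partial_\chi-\Delta)\Gamma_\lambda(x)^{-1}F=0$. $\Box$

## 5. Minuscule columns.

A *column* of the Baker function is $w_kv$, where $v$ is a weight vector in a finite-dimensional $G$-module. A weight vector is *extremal* if it is a highest weight vector for some choice of positive roots.

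**Theorem 1.** *(i) Let $\lambda$ be a minuscule coweight, and let $V$ be the irreducible module with an extremal vector $v$ of weight $\mu=(\lambda,\cdot)$. For every Baker function there are $V$-valued functions $\tau_k(t)$ such that*
$$w_k(t,z)v=\zeta^{\Delta_k}\,\frac{\Gamma_\lambda(z)\tau_k(t)}{\tau(t)}\,e^{\mu(\xi_k)}.\tag{9}$$

*(ii) Let $G$ be simple, let $v\ne0$ have weight $\mu$ in a nontrivial irreducible module, and fix $k$ and $\lambda\in\mathfrak h$. Suppose that for every Baker function*
$$\hat w_k(t,z)v=\gamma(t,z)\,\Gamma_\lambda(z)\theta(t)$$
*with some scalar series $\gamma$ and some vector $\theta$. Then $\lambda$ is a nonzero minuscule coweight, $v$ is extremal, and $\mu=c\,(\lambda,\cdot)$ with a positive integer $c$. Conversely, these conditions imply such a formula.*

*Proof.* Write $A=A_0+\sum_\alpha A_\alpha e_\alpha$, with $A_0\in\mathfrak h$ and root vectors $e_\alpha$. By (5),
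$$D_\lambda(\hat w_kv)=\hat w_k\Big[\Big(\mu(A_0)-\frac{\mu(\dot\lambda)}{N\chi^N}\Big)v+\sum_\alpha\big(1+\alpha(\lambda)\big)A_\alpha e_\alpha v\Big].\tag{10}$$

(i) If $\alpha(\lambda)\ge0$ then $e_\alpha v=0$, and otherwise $\alpha(\lambda)=-1$. So the sum vanishes. Since $\mu(A_0)=(\lambda,A)$, Eq. (6) gives $D_\lambda(\tau\hat w_kv)=\Delta_k\tau\hat w_kv/(N\chi^N)$. The lemma of sect. 4 now gives (9).

(ii) By hypothesis $D_\lambda(\hat w_kv)$ is proportional to $\hat w_kv$. The terms of the sum in (10) have distinct weights, all different from $\mu$, so each of them vanishes.

Take $W_k|_{t=0}=\exp((z-a_k)X)$. Then $A|_{t=0}$ is a Laurent polynomial whose value at $\chi=1$ is $X+\rho_k/N$. For a suitable $X$ all $A_\alpha$ are therefore nonzero. Thus
$$e_\alpha v\ne0\ \Longrightarrow\ \alpha(\lambda)=-1.$$
Choose positive roots with $\operatorname{Re}\alpha(\lambda)\ge0$. Then $v$ is a highest weight vector, $\mu\neq0$, and $\beta(\lambda)=1$ for every root $\beta$ with $(\mu,\beta)>0$.

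Take a simple root $\alpha_i$ with $(\mu,\alpha_i)>0$. Join it to the highest root by a chain of roots, adding one simple root at each step. Every root $\beta$ of the chain has $(\mu,\beta)>0$, hence $\beta(\lambda)=1$. So each added simple root vanishes on $\lambda$.

Every $\alpha_j$ with $j\ne i$ is added at some step, and $\alpha_i$ cannot be added. It follows that $\lambda$ is the $i$th fundamental coweight, that it is minuscule, and that $(\mu,\alpha_j)=0$ for $j\neq i$. A simple root with coefficient 1 in the highest root is long. Hence $(\lambda,\cdot)$ is the $i$th fundamental weight and $\mu=c(\lambda,\cdot)$.

For the converse, take the $c$th tensor power of (9). $\Box$

**Remark.** In the unramified case for $GL_n$, let $\lambda$ be the diagonal matrix unit $E_\beta$. Then (9) is the theorem of [2, sect. 7], with its constant series equal to 1. That paper uses the exponent $\xi=\sum_j\xi_j$ in place of $\xi_k$. To pass to this convention, put
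$$\Omega=\sum_{j<k}\operatorname{res}_{a_k}(\xi_k,\xi_j').$$
By the residue theorem, $\nabla_h(x)\Omega=(h,(\xi-\xi_k)'(x))$ for $x$ at $a_k$. It now suffices to multiply $\tau$ by $e^\Omega$ and $\tau_k$ by $e^{\Omega-\mu((\xi-\xi_k)(a_k))}$.

## 6. Arbitrary coweights.

The groups $E_8$, $F_4$ and $G_2$ have no nonzero minuscule coweights, so (9) must be modified. It is enough to allow a finite linear combination of translates, with coefficients independent of $z$.

**Theorem 2.** *Let $\lambda$ be any coweight, and let $V$ be the irreducible module with an extremal vector $v$ of weight $\mu=(\lambda,\cdot)$. There is a finite-dimensional space $E$, depending only on $G$ and $\lambda$, with the following property. For every Baker function there are $E$-valued functions $\tau_k(t)$ and a linear map $S(t):E\to V$ such that*
$$w_k(t,z)v=\zeta^{\Delta_k}\,S(t)\,\frac{\Gamma_\lambda(z)\tau_k(t)}{\tau(t)}\,e^{\mu(\xi_k)},\qquad k=1,\dots,m.\tag{11}$$
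*The denominator is the function (6), for all $k$ and $\lambda$. The map $S$ does not depend on $k$, and its entries are universal polynomials in finitely many coefficients of $\Psi$.*

*Proof.* We use an auxiliary variable $u$ and level one modules over $\mathfrak g((u))$. In such a module the commutator of the operators $X(u)$ and $Y(u)$ is
$$[X,Y](u)+\operatorname{res}_u(\partial_uX,Y).$$

**Lemma 1.** *There is a level one module $M=\bigoplus_dM_d$, with an operator $L$ and a vector $v$, that has the following properties.*

*(a) The $M_d$ are finite-dimensional $G$-modules, $M_d=0$ for $d\ll0$, and $Xu^p$ has degree $-p$.*

*(b) $L$ has degree 1, and $[L,X(u)]=-\partial_uX(u)$.*

*(c) $v\in M_0$ has weight $\mu$, $(hu^p)v=0$ for $h\in\mathfrak h$ and $p>0$, and $Lv=(\lambda u^{-1})v$.*

*(d) $v$ generates a copy of $V$ under $G$, and $V$ occurs only once in $\bigoplus_{d\le0}M_d$.*

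The last equality in (c) is the differential equation of the Frenkel–Kac vertex operator [16]. The construction below is the standard twist by $u^\lambda$, often called spectral flow.

*Proof of Lemma 1.* Let $M^0$ be the basic module, the irreducible level one module generated by a vector $|0\rangle$ killed by $\mathfrak g[[u]]$. For $\mathfrak{gl}_n$ take the basic module of $\mathfrak{sl}_n$ tensored with the Fock space of the centre. We use the following facts [17, Proposition 11.4 and ch. 12].

- $M^0$ is graded by $d^0\ge0$, with finite-dimensional components, and its component of degree 0 is $\mathbb C|0\rangle$.
- It has an operator $L^0$ satisfying (b), with $L^0|0\rangle=0$.
- Its weights $\nu$ in degree $d^0$ lie in the root lattice and satisfy $(\nu,\nu)\le2d^0$.

Define a new action on the same space. Let $e_\alpha u^p$ act as $e_\alpha u^{p+\alpha(\lambda)}$ did before, and let $hu^p$ act as $hu^p+\delta_{p0}(\lambda,h)$ did. The commutation relations are preserved because $(\lambda,[e_\alpha,e_{-\alpha}])=\alpha(\lambda)(e_\alpha,e_{-\alpha})$. Put
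$$d=d^0+\nu(\lambda),\qquad L=L^0+\lambda u^{-1},\qquad v=|0\rangle .$$

The new operator $Xu^p$ has degree $-p$. The inequality $d\ge\frac12(\nu,\nu)+\nu(\lambda)$ shows that $d$ is bounded below, and that each value of $d$ allows finitely many pairs $(\nu,d^0)$. The new weights $\nu+\mu$ are integral. This proves (a).

For the new action,
$$[L,e_\alpha u^p]=\big(-p-\alpha(\lambda)+\alpha(\lambda)\big)e_\alpha u^{p-1}=-p\,e_\alpha u^{p-1}.$$
Also $[L,hu^p]=-p\,hu^{p-1}$, where for $p=1$ the central term of $[\lambda u^{-1},hu]$ supplies the shift of $h$. This proves (b), and (c) is immediate.

Finally, $e_\alpha v=0$ when $\alpha(\lambda)\ge0$, so $v$ generates $V$. The new weight equals $\mu$ only if $\nu=0$, and then $d=d^0$. So $v$ spans the $\mu$-weight space in degrees $d\le0$, which proves (d). $\Box$

Put $E=M/\bigoplus_{d>0}M_d$, and let $\pi:E\to V$ be the $G$-equivariant projection. Operators of positive degree act nilpotently on $E$. In particular $e^{xL}$ and $\Psi(t,u)$ act on $E$. Since $L$ commutes with $G$ and $V$ does not occur in negative degrees,
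$$\pi L=0,\qquad \pi M_d=0\quad(d<0).\tag{12}$$

The group $G[[u]]$ is the semidirect product of $G$ and $\exp(u\mathfrak g[[u]])$. By (a) it acts on each finite-dimensional space $\bigoplus_{d\le d_1}M_d$, over any commutative $\mathbb C$-algebra. For $g\in G[[u]]$ we have the operator identities
$$gXg^{-1}=\operatorname{Ad}_gX+\operatorname{res}_u(g^{-1}\partial_ug,X),\qquad gL-Lg=(\partial_ug\cdot g^{-1})\,g.\tag{13}$$
They are compatible with products in $g$ and are obvious for constant $g$. Infinitesimally they are the commutation relations and (b).

**Lemma 2.** *Let $x$ be at $a_k$ and let $g(u)=\hat w_k(x+u)$. The $E$-valued series*
$$F=\tau\,\Psi^{-1}e^{xL}g\,v$$
*satisfies $D_\lambda F=\Delta_kF/(N\chi^N)$.*

Here $gv$ is computed in $M$ and then projected to $E$.

*Proof of Lemma 2.* Write $R=R_\lambda(x)$ and $f=f_\lambda(x,x+u)$. By (2),
$$\nabla_\lambda(x)g\cdot g^{-1}=Ru^{-1}-\operatorname{Ad}_gf$$
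in the Lie algebra of $G[[u]]$. By (4), $\operatorname{res}_u(g^{-1}\partial_ug,f)=(A(x),\lambda)$. The first identity (13) therefore gives, for operators,
$$\nabla_\lambda(x)g=(Ru^{-1})g-gf+(A(x),\lambda)g.$$
By (4) and (c), $fv=Lv+(\lambda,\dot\lambda)v/(N\chi^N)$. Using (6) we obtain
$$\nabla_\lambda(x)(\tau gv)=\tau(Ru^{-1})gv-\tau gLv+\frac{\Delta_k}{N\chi^N}\tau gv.$$

Since $\partial_xg=\partial_ug$, the second identity (13) gives $\partial_x(e^{xL}gv)=e^{xL}gLv$. The two terms containing $gLv$ cancel, and
$$\Big(D_\lambda-\frac{\Delta_k}{N\chi^N}\Big)(\tau e^{xL}gv)=\tau e^{xL}(Ru^{-1})gv=\frac R{u-x}\,\tau e^{xL}gv.$$
The last step uses (b), with $(u-x)^{-1}$ expanded in powers of $u^{-1}$. By (3), $D_\lambda\Psi^{-1}=-\Psi^{-1}R/(u-x)$, which cancels the right-hand side. $\Box$

*Completion of the proof of Theorem 2.* The vector $gv$ equals $\hat w_k(x)v$ plus terms of negative degree. By (12),
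$$\pi\Psi F=\tau\,\hat w_k(x)v .$$
In particular $F\ne0$. Lemma 2 and the lemma of sect. 4 give $F=\chi^{\Delta_k}\Gamma_\lambda(x)\tau_k(t)$. This is (11) with $S=\pi\Psi$. $\Box$

**Remark.** For $GL_n$ and for simply laced groups every integral weight has the form $(\lambda,\cdot)$. So (11) covers all extremal columns in all irreducible modules. For the other groups twice any integral weight has this form (three times for $G_2$), and (11) gives the corresponding tensor power of any extremal column.

**Corollary.** *Let $G$ be simple, let $\alpha$ be a long root with coroot $\lambda$, and write $\Psi=\exp(\psi z^{-1}+\cdots)$. There are $\mathfrak g$-valued functions $\tau^{(1)}_{k\alpha}$ and scalar functions $\tau^{(0)}_{k\alpha}$ such that*
$$\operatorname{Ad}\hat w_k(t,z)\,e_\alpha=\zeta^{\Delta_k}\,\frac{\Gamma_\lambda(z)\tau^{(1)}_{k\alpha}(t)+\psi(t)\,\Gamma_\lambda(z)\tau^{(0)}_{k\alpha}(t)}{\tau(t)}.\tag{14}$$
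*These formulas, taken for all long roots, determine $\hat w_k$ up to a constant right factor from a finite subgroup of $\exp\mathfrak h$.*

*Proof.* The proof of the theorem used only (a)–(d). Take $M=M^0$ with degrees lowered by 1, $L=L^0$ and $v=(e_\alpha u^{-1})|0\rangle$. Then $E=\mathbb C\oplus\mathfrak g$, and only the last equality in (c) needs checking.

In the basic module $(e_\alpha u^{-1})^2|0\rangle=0$ [17, Corollary 10.4]. Applying $e_{-\alpha}$ gives $(\lambda u^{-1})v=(e_\alpha u^{-2})|0\rangle=Lv$, as required. The map $S$ sends $(c,Y)$ to $Y+c\psi$, which gives (14).

The long root vectors generate a semisimple subalgebra containing $\mathfrak h$. Its centralizer in $G$ is a finite subgroup of $\exp\mathfrak h$. $\Box$

By Theorem 1(ii), the second term of (14) cannot be removed.

## 7. Recovering the matrix Baker function from τ.

A Baker function is *irreducible* if the coefficients of the series $R_h(x)|_{t=0}$, for all $h$ and all poles, generate $\mathfrak g$. For $GL_n$ this implies that they have no common invariant subspace other than $0$ and $\mathbb C^n$. Some such condition is needed: in the unramified case with $m=1$, every triangular $W_1$ with unit diagonal has $\tau=1$.

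In this section $G=GL_n$, $n\ge2$, and the hierarchy is unramified. Thus we are in the setting of [2].

**Theorem 3.** *Let $w$ be irreducible. The Baker functions having the same $\tau$ as $w$ form at most $2^{(n-2)(n-3)/2}$ similarity classes. In particular, there is one class if $n\le3$.*

*If there is more than one class, then for each $k$ the set $\{1,\dots,n\}$ splits into at least three nonempty parts $B$ such that every projector $\sum_{\beta\in B}W_kE_\beta W_k^{-1}$ is rational in $z$.*

*Proof.* The letters $i,j,l$ now stand for pairs $(k,\beta)$, and such a pair is said to be at $a_k$. Let $p_i$ be the $\beta$th column of $W_k$, and let $q_i$ be the $\beta$th row of $W_k^{-1}$. Write $\nabla_i$ and $\Gamma_i$ for $\nabla_{E_\beta}$ and $\Gamma_{E_\beta}$ at $a_k$. Put
$$K_{ij}(x,y)=\frac{q_i(x)p_j(y)}{x-y}.$$
For $i\ne j$ this is a power series. Its *rank* is the rank of its coefficient matrix over the fraction field $\mathbb F$ of $\mathcal O$. Eq. (2) gives
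$$\nabla_l(z)p_j(y)=\frac{(p_l(z)q_l(z)-\delta_{lj})\,p_j(y)}{y-z},\qquad \nabla_l(z)q_i(x)=-\frac{q_i(x)\,(p_l(z)q_l(z)-\delta_{li})}{x-z},\tag{15}$$
and therefore
$$\nabla_l(z)K_{ij}(x,y)=-K_{il}(x,z)K_{lj}(z,y)+\Big(\frac{\delta_{il}}{x-z}-\frac{\delta_{jl}}{y-z}\Big)K_{ij}(x,y).\tag{16}$$

**Lemma 1.** *No $K_{ij}$ vanishes identically.*

*Proof of Lemma 1.* Fix $j$ and let $B=\{l:K_{lj}\ne0\}$. This set contains $j$. If $i\notin B$ and $l\in B$, then (16) gives $K_{il}=0$.

Let $U$ be the span of the coefficients of $p_l|_{t=0}$, $l\in B$. The rows $q_i|_{t=0}$ with $i\notin B$ annihilate $U$. Hence $U$ is invariant under the coefficients of all $p_iq_i|_{t=0}$. By irreducibility $U=\mathbb C^n$, so no index lies outside $B$. $\Box$

Irreducibility will be used only through this lemma. Let $\tilde w$ be a Baker function with the same $\tau$.

**Lemma 2.** *We have $\tilde K_{ij}=c_{ij}K_{ij}$, where $c_{ij}\in\mathbb F$, $c_{ii}=1$ and $c_{ij}c_{ji}=1$.*

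*Proof of Lemma 2.* By Theorem 1, $\partial_y+\nabla_i(y)$ annihilates $\tau p_i(y)$. By (15), $(\nabla_i(y)q_i(x))\,p_i(y)=0$. Hence $\Gamma_i(y)^{-1}(\tau q_i(x)p_i(y))$ does not depend on $y$. Setting $y=x$ gives the familiar Fay-type formula
$$(x-y)K_{ii}(x,y)=\frac{\Gamma_i(y)\Gamma_i(x)^{-1}\tau}{\tau}.$$
Thus $\tilde K_{ii}=K_{ii}$.

For $j\ne i$, Eq. (16) gives $K_{ij}(x,z)K_{ji}(z,y)=-\nabla_j(z)K_{ii}(x,y)$. So the ratios $c_{ij}=\tilde K_{ij}/K_{ij}$ satisfy $c_{ij}(x,z)c_{ji}(z,y)=1$. It follows that $c_{ij}$ is independent of its first argument and $c_{ji}$ of its second. Exchanging $i$ and $j$ finishes the proof. $\Box$

Put $\kappa_{ilj}=c_{il}c_{lj}c_{ji}$. It is invariant under cyclic permutations of the indices, is inverted by transpositions, and equals 1 if two indices coincide. Comparing (16) for $K$ and for $\tilde K$, we get
$$\frac{\nabla_l(z)c_{ij}}{c_{ij}}\,K_{ij}(x,y)=(1-\kappa_{ilj})\,K_{il}(x,z)K_{lj}(z,y).\tag{17}$$

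**Lemma 3.** *If all $\kappa_{ilj}$ equal 1, then $\tilde w$ is similar to $w$. If $\kappa_{ilj}\ne1$, then $K_{ij}$ has rank one and*
$$\kappa_{ilj}=\frac{K_{ij}(x,y)K_{jl}(y,z)K_{li}(z,x)}{K_{ji}(y,x)K_{il}(x,z)K_{lj}(z,y)}.\tag{18}$$

*Proof of Lemma 3.* In the first case (17) shows that the $c_{ij}$ are constants, and then $c_{ij}=d_j/d_i$ with $d_i\in\mathbb C^*$. Let $C_k$ be the diagonal matrix formed by the $d_i$ at $a_k$. Lemma 2 says that $\tilde W_k(x)C_k^{-1}W_k(x)^{-1}$ depends on neither $x$ nor $k$. By (2) it does not depend on $t$ either.

In the second case both sides of (17) are nonzero, and the variables $x$ and $y$ are separated on the right. So $K_{ij}$ has rank one. Dividing (17) by the same equation with $(i,x)$ and $(j,y)$ exchanged gives (18). $\Box$

Write $i\sim j$ if $\kappa_{ilj}=1$ for all $l$. This means that rows $i$ and $j$ of the matrix $(c_{il})$ are proportional. It is therefore an equivalence relation, and $\kappa_{ilj}$ depends only on the classes of its indices.

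**Lemma 4.** *Every class contains an index at every pole.*

*Proof of Lemma 4.* Suppose that no index at $a_k$ is equivalent to $j$. In the identity
$$\frac{p_j(y)}{x-y}=\sum_{i\text{ at }a_k}p_i(x)K_{ij}(x,y)$$
the right-hand side then has finite rank, by Lemma 3. On the left, the coefficients of $(x-a_k)^r$ are $-p_j(y)(y-a_k)^{-r-1}$, $r\ge0$. They are linearly independent over $\mathbb F$, a contradiction. $\Box$

*Completion of the proof of Theorem 3.* Suppose that two Baker functions with the given $\tau$ have the same $\kappa$, relative to $w$, on all triples at $a_1$. Their kernels are nonzero by Lemma 2, so the lemmas apply to this pair. Its $\kappa$ equals 1 on the triples at $a_1$, hence on all triples by Lemma 4. By Lemma 3 the two functions are similar.

It remains to count the possibilities at $a_1$, whose indices we call $1,\dots,n$. Since $\kappa_{ilj}=\kappa_{1il}\kappa_{1lj}\kappa_{1ji}$, only the $\kappa_{1lj}$ matter. The identity $\sum_{l=1}^np_l(z)q_l(z)=1$, used for both $w$ and $\tilde w$, gives
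$$\sum_{l=1}^n(\kappa_{1lj}-1)K_{1l}(x,z)K_{lj}(z,y)=0 .$$
For $j<n$ this determines $\kappa_{1nj}$ from the $\kappa_{1lj}$ with $l<n$. We are left with the $\kappa_{1lj}$ for $2\le l<j\le n-1$. There are $(n-2)(n-3)/2$ of them, and each equals either 1 or the value (18), which depends only on $w$. This proves the bound.

If $\tilde w$ is not similar to $w$, then some $\kappa_{ilj}\ne1$, so $\sim$ has at least three classes. By Lemma 4 they split the indices at each pole into at least three parts. Let $B$ be one part at $a_k$, and put $P=\sum_{i\in B}p_iq_i=\sum_rP_r(z-a_k)^r$. With $j$ running over the other indices at $a_k$,
$$\frac{P(x)-P(y)}{x-y}=\sum_{i\in B,\ j\notin B}\big(p_i(x)K_{ij}(x,y)q_j(y)-p_j(x)K_{ji}(x,y)q_i(y)\big).$$
The right-hand side has finite rank. The coefficient matrix of the left-hand side is the Hankel matrix $(P_{r+s+1})$. By Kronecker's criterion, a series whose Hankel matrix has finite rank is rational. So $P$ is rational in $z$ over $\mathbb F$. $\Box$

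## 8. Generic and exceptional solutions.

Call a Baker function *generic* if the coefficients of the series $R_h(x)|_{t=0}$ span $\mathfrak g$. This means that some minor formed from the initial data is nonzero. Generic data exist: the conjugates of $\mathfrak h$ span $\mathfrak g$, and an entire function $W_1|_{t=0}$ can take prescribed values at finitely many points.

**Theorem 4.** *(i) For every $G$ and every ramification type, a generic Baker function is determined by $\tau$ up to similarity.*

*(ii) For $GL_n$, $n\ge4$, there are two irreducible unramified Baker functions that have the same $\tau$ and are not similar. Thus the bound of Theorem 3 is attained for $n=4$.*

*(iii) Let $G$ be simple and not isomorphic to a group of type $A$ or $C$. Then there are uncountably many pairwise non-similar irreducible unramified Baker functions with the same $\tau$.*

*Proof.* (i) Let $\tilde w$ have the same $\tau$, and put $t=0$. By (7), the coefficients of the $R_h$ and those of the $\tilde R_h$ have the same Gram matrix. The former span $\mathfrak g$ and the form is nondegenerate, so $\tilde R_h=\vartheta R_h$ for a linear isometry $\vartheta$ of $\mathfrak g$. By (8), $\vartheta$ is an automorphism.

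The automorphism $(\operatorname{Ad}\hat{\tilde w}_1)^{-1}\,\vartheta\operatorname{Ad}\hat w_1$ fixes $\mathfrak h$ pointwise and is therefore inner. Hence $\vartheta=\operatorname{Ad}g$ with $g\in G$. Now $C_k=W_k^{-1}g^{-1}\tilde W_k$ commutes with all $\Lambda_{kl}(h)$. The solutions $gW_kC_k$ and $\tilde W_k$ of (1) agree at $t=0$, so they coincide.

For (ii) and (iii) we use rational solutions. Fix a point $b$ different from all $a_k$, and put $r=(x-b)^{-1}$, $s=(z-b)^{-1}$, $\xi=\sum_k\xi_k$. Suppose that $X(t)\in\mathfrak g\otimes\mathcal O$ satisfies
$$(\operatorname{ad}X)^3=0,\qquad \nabla_h(x)X=r[X,h]+\tfrac12r^2[X,[X,h]].\tag{19}$$
Then $W_k=e^{sX}e^{\xi-\xi_k}$ solves the hierarchy. Indeed, (2) becomes
$$(\nabla_h(x)e^{sX})\,e^{-sX}=\frac{R_h(x)-R_h(z)}{z-x},$$
and both sides equal $rs[X,h]+\frac12rs(r+s)[X,[X,h]]$. With $\Omega$ as in sect. 5, Eq. (6) becomes
$$\nabla_h(x)\ln(\tau e^\Omega)=r^2(h,X).\tag{20}$$

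Put $X_0=X(0)$. The span of the coefficients of the $R_h|_{t=0}$ contains $\mathfrak h$ and $[X_0,\mathfrak h]$. So the solution is irreducible if all root components of $X_0$ are nonzero. Also $A|_{t=0}=-r^2X_0$. Hence, for similar solutions, the root parts of $X_0$ are conjugate under $\exp\mathfrak h$. Below we use
$$\nabla_h(x)\xi(b)=-rh,\qquad \nabla_h(x)\xi'(b)=-r^2h.$$

(ii) Let $X_0^2=0$, and put
$$X=e^{\xi(b)}X_0\big(1-\xi'(b)X_0\big)^{-1}e^{-\xi(b)}.$$
Then $X^2=0$ and $\nabla_h(x)X=r[X,h]-r^2XhX$, which gives (19). By (20),
$$\tau e^\Omega=\det(1-\xi'(b)X_0).$$
This does not change when $X_0$ is transposed. Take
$$(X_0)_{\alpha\beta}=(2\alpha-2\beta+1)(-1)^\beta\binom{n-1}{\beta-1}.$$
All entries are nonzero. For $n\ge4$ we have $X_0^2=0$, because the $(n-1)$st difference of a quadratic polynomial vanishes.

The product $(X_0)_{12}(X_0)_{23}(X_0)_{31}$ is invariant under diagonal conjugation. Its values for $X_0$ and for the transpose are in the ratio $5:(-27)$. The two solutions are therefore not similar.

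(iii) Let $X_0$ lie in the orbit $O$ of a long root vector. Then $[X_0,[X_0,Y]]=-2(X_0,Y)X_0$ for all $Y\in\mathfrak g$. Differentiation shows that
$$X=\frac{\operatorname{Ad}(e^{\xi(b)})X_0}{1-(X_0,\xi'(b))},\qquad \tau e^\Omega=1-(X_0,\xi'(b))$$
satisfy (19) and (20). So $\tau$ depends only on the projection of $X_0$ to $\mathfrak h$.

The variety $O$ is irreducible and spans $\mathfrak g$. Hence all root components are nonzero on a dense open subset $O'$. By [18], $\dim O=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number.

Let $\ell$ be the rank of $G$. The nonempty fibres of $O'\to\mathfrak h$ have dimension at least $2h^\vee-2-\ell$, while the orbits of $\exp\mathfrak h$ have dimension at most $\ell$. A fibre therefore contains uncountably many orbits if $h^\vee>\ell+1$. This inequality holds for $B_\ell$ ($\ell\ge3$), $D_\ell$ ($\ell\ge4$) and the five exceptional groups. $\Box$

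**Remark.** The transposition in (ii) is the one known from the problem of recovering a matrix from its principal minors [19], [20], where cyclic products like (18) also occur. For $C_\ell$ one has $h^\vee=\ell+1$, so the argument of (iii) gives nothing. Whether $\tau$ determines every irreducible symplectic solution up to finitely many choices remains open for $\ell\ge2$, as does the best bound in Theorem 3 for $n\ge5$.
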